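\documentclass[leqno]{article}

\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Properties}[Thm]{Properties}
\theoremstyle{definition}
\newtheorem{Rems}[Thm]{Remarks}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Notation}[Thm]{Notation}

\newcommand{\cA}{(\mathcal{A}_t)}
\newcommand{\cF}{(\mathcal{F}_t)}
\newcommand{\cG}{(\mathcal{G}_t)}
\newcommand{\cH}{(\mathcal{H}_s)}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bI}{\mathbf{I}}

\begin{document}

\title{\textbf{\large A Direct Proof of the Change-of-Variable Formula for
Stochastic Integrals Driven by a Time-changed Semimartingale}}
\author{Claude}
\date{Autonomous unpublished manuscript}
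\maketitle

\begin{abstract}
A short proof is given of Kobayashi's formula, which rewrites an integral with
respect to a time-changed semimartingale as an integral with respect to the
semimartingale itself. The theorem is obtained in its original generality: the
semimartingale and the time-change may both jump, and the integrand is any
integrable predictable process. The hypothesis and the conclusion are both read
as saying that two processes agree along the completed graph of the time-change.
This relation survives stopping and limits, which settles bounded integrands,
and associativity of the integral settles the rest. No earlier
change-of-variable formula is assumed, and no quadratic variation is used.
\end{abstract}

\section{Introduction}\label{sec introduction}

The substitution rule of calculus has two stochastic counterparts. Let $Z$ be a
semimartingale, and let $(T_t)$ be a nondecreasing c\`adl\`ag family of finite
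stopping times such that $Z$ is constant on each interval $[T_{t-},T_t]$. The
first counterpart, due in this generality to Jacod~\cite[Prop.~10.21]{Jacod}, is
\begin{align}
   \int_0^{T_t}H_s\,dZ_s=\int_0^t H_{T(s-)}\,dZ_{T_s}. \label{FIRST}
\end{align}
The second starts from an integrand $K$ on the new clock. With $S$ denoting the
generalized inverse of $T$, Kobayashi~\cite[Thm.~3.1]{Kobayashi} shows that if
$K$ is integrable with respect to $Z\circ T$, then $(K_{S(s-)})$ is integrable
with respect to $Z$, and
\begin{align}
   \int_0^t K_s\,dZ_{T_s}=\int_0^{T_t}K_{S(s-)}\,dZ_s. \label{SECOND}
\end{align}
The time-changed It\^o formula and the duality of stochastic differential
equations in \cite{Kobayashi} rest on \eqref{SECOND}.

The proof in \cite{Kobayashi} is a reduction to \eqref{FIRST}. It verifies that
$Z\circ T$ is constant across the jumps of $S$, applies \eqref{FIRST} to this
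process and $S$, and returns to the clock $t$ by a lemma on intervals of
constancy of stochastic integrals. Both the identity and the integrability are
thus imported from Jacod's theory of time-changes. The textbook proofs of
\eqref{FIRST}, written for continuous integrators, split $Z$ into a finite
variation part and a local martingale. They treat the former by a Stieltjes
substitution and the latter by time-changing its bracket; see
\cite[Chap.~V, \S1]{R-Y} and \cite[Thm.~17.24]{Kallenberg}. More recently,
Di Nunno, Haferkorn, Khedher and Vanmaele~\cite{DHKV} quote both general formulas
and prove variants without the constancy assumption, for a Brownian motion and
an independent time-change with finitely many jumps. This leaves a natural
question:
\begin{itemize}
   \item[Q:] Can \eqref{SECOND}, with its integrability assertion, be derived
   directly from basic properties of the stochastic integral in which no
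   time-change appears?
\end{itemize}

Section~\ref{sec preliminaries} lists the properties needed and introduces the
one device of this paper. Two processes are said to \emph{match} if they agree
along the completed graph of $T$. The constancy assumption says exactly that
$Z\circ T$ matches $Z$. Section~\ref{sec results} answers the question by showing
that integration preserves matching (Theorem~\ref{Thm COV}). For the indicator of
a stochastic interval this is a statement about stopped paths, and a monotone
class argument extends it to bounded integrands. A general $K$ is then handled
as the quotient of the bounded processes $K/(1+|K|)$ and $1/(1+|K|)$. The same
argument shows that the right side of \eqref{SECOND} can be computed in the
original filtration (Corollary~\ref{Cor F}).

The theorem is Kobayashi's, and the individual tools are classical.
Lemma~\ref{Lem SEMI} is \cite[Cor.~10.12]{Jacod}; the proof included here is the
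usual optional sampling argument, for which see also Kazamaki~\cite{Kazamaki}.
Facts like those in Lemma~\ref{Lem INVERSE} belong to the general theory of
time-changes \cite{EK-M}. Extending a time-change identity from elementary
integrands by a monotone class argument is a familiar idea, and continuous
time-changes are treated in this spirit in Lowther's notes~\cite{Lowther}.
Taming an unbounded integrand by a strictly positive predictable factor is the
idea behind Schwartz's formal semimartingales~\cite{Schwartz}. Completed graphs
are borrowed from Skorokhod~\cite{Skorokhod}. What is offered here is the
matching relation as a way to combine these tools into a short, complete proof.

\section{Preliminaries --- Integrals, Inverses and the Completed Graph}
\label{sec preliminaries}

All filtrations live on one complete probability space
$(\Omega,\mathcal{F},\bbP)$ and satisfy the usual conditions. Processes are
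real-valued, and indistinguishable processes are identified. Every integrator
starts at $0$. For an $\cA$-semimartingale $X$, the class of $X$-integrable
$\cA$-predictable processes is denoted $L(X,\mathcal{A}_t)$, and
$(H\bullet X)_t=\int_0^t H_s\,dX_s$. This is the integral of
\cite[Chap.~IV]{Protter}, which is the one used in \cite{Kobayashi}. The process
$X$ stopped at $\sigma$ is written $X^\sigma$, and \emph{ucp} means uniformly on
compact intervals in probability.

Besides elementary facts on stopping times, the optional sampling theorem and
the functional monotone class theorem, the proof of Theorem~\ref{Thm COV} uses
only the following textbook results. Each concerns a single filtration.

\begin{Properties}\label{Properties}
Let $X$ be an $\cA$-semimartingale starting at $0$, and write
$L(X)=L(X,\mathcal{A}_t)$.
\begin{enumerate}[(1)]
   \item \label{P gen} \emph{(\cite[I.~Thm.~2.2]{J-S})} The predictable
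   $\sigma$-algebra is generated by the processes $\bI_A\bI_{[0,\sigma]}$, where
   $A\in\mathcal{A}_0$ and $\sigma$ is a stopping time with values in
   $[0,\infty]$.
   \item \label{P int} \emph{(\cite[IV.~\S2]{Protter})} Bounded predictable
   processes belong to $L(X)$. The map $H\mapsto H\bullet X$ is linear, its
   values are semimartingales starting at $0$, and
   $(\bI_A\bI_{[0,\sigma]})\bullet X=\bI_A X^\sigma$ for $A$ and $\sigma$ as in
   \emph{(\ref{P gen})}.
   \item \label{P dct} \emph{(Dominated convergence,
   \cite[IV.~Thm.~32]{Protter})} If predictable processes $H^n$ converge
   pointwise to $H$, and $|H^n|\le|G|$ for some $G\in L(X)$, then
   $H^n,H\in L(X)$ and $H^n\bullet X\to H\bullet X$ in ucp.
   \item \label{P assoc} \emph{(Associativity, \cite[IV.~Thm.~21]{Protter})}
   Let $H\in L(X)$ and let $J$ be predictable. Then $J\in L(H\bullet X)$ if and
   only if $JH\in L(X)$, and in that case
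   $J\bullet(H\bullet X)=(JH)\bullet X$.
   \item \label{P paste} \emph{(\cite[I.~Prop.~4.25]{J-S})} Let stopping times
   $\rho_n$ increase to $\infty$. A c\`adl\`ag adapted process that coincides on
   each $[0,\rho_n)$ with some semimartingale is a semimartingale.
\end{enumerate}
\end{Properties}

A \emph{finite $\cA$-time-change} is a nondecreasing c\`adl\`ag process $R$ all
of whose values $R_t$ are finite $\cA$-stopping times. The filtration
$(\mathcal{A}_{R_t})$ then satisfies the usual conditions. If $X$ is c\`adl\`ag
and $\cA$-adapted, then $X\circ R=(X_{R_t})$ is c\`adl\`ag and
$(\mathcal{A}_{R_t})$-adapted.

\begin{Lem}\label{Lem SEMI}
If $X$ is an $\cA$-semimartingale and $R$ is a finite $\cA$-time-change, then
$X\circ R$ is an $(\mathcal{A}_{R_t})$-semimartingale.
\end{Lem}

\begin{proof}
Write $X=M+V$, where $V$ has finite variation on compact intervals and
$M^{\tau_n}$ is a uniformly integrable martingale for some stopping times
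$\tau_n\uparrow\infty$. By optional sampling, $M^{\tau_n}\circ R+V\circ R$ is an
$(\mathcal{A}_{R_t})$-semimartingale. It equals $X\circ R$ on $[0,\rho_n)$, where
$\rho_n=\inf\{t\ge0;\,R_t\ge\tau_n\}$. Since
$\{\rho_n\le t\}=\{\tau_n\le R_t\}\in\mathcal{A}_{R_t}$ and $R_t<\infty$, the
$\rho_n$ are $(\mathcal{A}_{R_t})$-stopping times increasing to $\infty$. Now
apply Property~\ref{Properties}~(\ref{P paste}).
\end{proof}

\begin{Notation}\label{Notation}
The \emph{first hitting time process} of a nondecreasing c\`adl\`ag process $S$
is $t\mapsto\inf\{u>0;\,S_u>t\}$. Fix a filtration $\cF$. Call $(S,T)$ an
\emph{inverse pair} if $S$ and $T$ are nonnegative, nondecreasing, c\`adl\`ag
processes tending to $\infty$, one of them is the first hitting time process of
the other, and $T$ is a finite $\cF$-time-change. This covers both cases of
\cite[Notation~2.9]{Kobayashi}, in which $S$ induces $T$ or $T$ induces $S$.
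After a change on a null set, these path properties hold for every $\omega$. Set
$S_{0-}=T_{0-}=0$ and $T_\infty=\infty$, and write
\begin{align*}
   \mathcal{G}_t=\mathcal{F}_{T_t},\qquad
   \mathcal{H}_s=\mathcal{G}_{S_s},\qquad
   K^*_s=K_{S(s-)}\ \text{ for any process }K.
\end{align*}
\end{Notation}

The next lemma shows in particular that $\cH$ is well defined.

\begin{Lem}\label{Lem INVERSE}
Let $(S,T)$ be an inverse pair. For all $s,t\ge0$,
\begin{align}
   S_{s-}\le t\iff s\le T_t,\qquad\qquad T_{t-}\le s\iff t\le S_s.
   \label{GALOIS}
\end{align}
Moreover, $S$ is a finite $\cG$-time-change, and $T_\sigma$ is an
$\cH$-stopping time for every $\cG$-stopping time $\sigma$.
\end{Lem}

\begin{proof}
Since \eqref{GALOIS} is symmetric in $S$ and $T$, assume that $T$ is the first
hitting time process of $S$. Then $s\le T_t$ means that $S_u\le t$ for all
$u\in(0,s)$, that is, $S_{s-}\le t$. Likewise, $T_{t-}\le s$ means that $S_u>r$
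for all $u>s$ and $r\in[0,t)$, that is, $S_s\ge t$. This proves \eqref{GALOIS}.
As $T$ is $\cG$-adapted, it follows that
\begin{align*}
   \{S_s<t\}=\{s<T_{t-}\}\in\mathcal{G}_t,\qquad
   \{T_\sigma<s\}=\{\sigma<S_{s-}\}
   =\bigcup_{r\in\bbQ\cap[0,s)}\{\sigma<S_r\}\in\mathcal{H}_s .
\end{align*}
Right-continuity of the filtrations gives the remaining assertions.
\end{proof}

The \emph{completed graph} of $T$ is the random set obtained by filling in the
jumps of its graph. By \eqref{GALOIS}, it has two descriptions:
\begin{align}
   \Gamma=\{(t,s)\in\bbR_+^2;\ T_{t-}\le s\le T_t\}
         =\{(t,s)\in\bbR_+^2;\ S_{s-}\le t\le S_s\}. \label{GRAPH}
\end{align}
For c\`adl\`ag processes $X$ and $U$, say that $X$ \emph{matches} $U$, written
$X\bowtie U$, if with probability one
\begin{align*}
   X_t=U_s\quad\text{for all }(t,s)\in\Gamma .
\end{align*}
This relation is linear in the pair $(X,U)$. Following \cite{Kobayashi}, a
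process $Z$ is \emph{in synchronization with} $T$ if almost every path of $Z$ is
constant on all the intervals $[T_{t-},T_t]$. By \eqref{GRAPH}, this says
precisely that $Z\circ T\bowtie Z$.

\begin{Lem}\label{Lem MATCH}\mbox{}
\begin{enumerate}[(1)]
   \item \label{M comp} If $X\bowtie U$, then $X=U\circ T$, $U=X\circ S$ and
   $X_0=U_0$.
   \item \label{M stop} If $X\bowtie U$, then $X^\sigma\bowtie U^{T_\sigma}$ for
   every random time $\sigma\le\infty$.
   \item \label{M lim} If $X^n\bowtie U^n$ and $X^n\to X$ in ucp, then
   $U^n\to X\circ S$ in ucp and $X\bowtie X\circ S$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The points $(t,T_t)$, $(S_s,s)$ and $(0,0)$ lie in $\Gamma$.

(2) Let $(t,s)\in\Gamma$. If $t\le\sigma$, then $s\le T_\sigma$. If $t>\sigma$,
then $s\ge T_{t-}\ge T_\sigma$. So $(t\wedge\sigma,\,s\wedge T_\sigma)$ is either
$(t,s)$ or $(\sigma,T_\sigma)$, and it lies in $\Gamma$.

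(3) By passing to subsequences, assume that $X^n\to X$ locally uniformly, almost
surely. Since $S$ is locally bounded, $U^n=X^n\circ S\to X\circ S$ locally
uniformly. For $(t,s)\in\Gamma$, this gives
$X_t=\lim X^n_t=\lim U^n_s=X_{S_s}$.
\end{proof}

\section{The Change-of-Variable Formula}\label{sec results}

The following is Theorem~3.1 of \cite{Kobayashi}. Its conclusion is stated along
the whole of $\Gamma$, since that is the form in which it is easiest to prove.

\begin{Thm}\label{Thm COV}
\textbf{\emph{(2nd Change-of-Variable Formula)}} \
Let $(S,T)$ be an inverse pair, and let $Z$ be an $\cF$-semimartingale which
starts at $0$ and is in synchronization with $T$. Then $Y=Z\circ T$ is a
$\cG$-semimartingale and $Z$ is an $\cH$-semimartingale. If
$K\in L(Y,\mathcal{G}_t)$, then $K^*\in L(Z,\mathcal{H}_s)$ and
$K\bullet Y\bowtie K^*\bullet Z$. In particular, with probability one, for all
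$t\ge0$,
\begin{align}
   \int_0^t K_s\,dZ_{T_s}=\int_0^{T_t}K_{S(s-)}\,dZ_s. \label{COV}
\end{align}
\end{Thm}

\begin{proof}
By hypothesis $Y\bowtie Z$, so $Y_0=0$ and $Z=Y\circ S$. Hence
Lemma~\ref{Lem SEMI}, applied to $T$ and then to $S$, gives the two
semimartingale assertions.

\medskip\noindent\emph{Step 1: Bounded integrands.}
Let $X$ be any $\cG$-semimartingale and $U$ any $\cH$-semimartingale, both
starting at $0$, with $X\bowtie U$. The claim is that for every bounded
$\cG$-predictable $J$,
\begin{align}
   J^*\text{ is $\cH$-predictable}\qquad\text{and}\qquad
   J\bullet X\bowtie J^*\bullet U. \label{BOUNDED}
\end{align}
Let $J=\bI_A\bI_{[0,\sigma]}$, where $A\in\mathcal{G}_0\subset\mathcal{H}_0$ and
$\sigma$ is a $\cG$-stopping time. By Lemma~\ref{Lem INVERSE},
$J^*=\bI_A\bI_{[0,T_\sigma]}$, and this process is $\cH$-predictable. The two
integrals are $\bI_AX^\sigma$ and $\bI_AU^{T_\sigma}$, which match by
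Lemma~\ref{Lem MATCH}~(\ref{M stop}). These processes $J$ form a multiplicative
class which contains $1$ and generates the predictable $\sigma$-algebra. The
bounded predictable $J$ satisfying \eqref{BOUNDED} form a vector space. It is
closed under bounded pointwise limits, by dominated convergence for both
integrals and Lemma~\ref{Lem MATCH}~(\ref{M lim}). The monotone class theorem
proves the claim.

\medskip\noindent\emph{Step 2: A candidate for $K^*\bullet Z$.}
Put $X=K\bullet Y$ and $U=X\circ S$. By Lemma~\ref{Lem SEMI}, $U$ is an
$\cH$-semimartingale. Let $K^n=K\,\bI_{\{|K|\le n\}}$. Step~1 gives
$K^n\bullet Y\bowtie (K^n)^*\bullet Z$, and $K^n\bullet Y\to X$ in ucp by
dominated convergence. Thus $X\bowtie U$ by Lemma~\ref{Lem MATCH}~(\ref{M lim}),
and so $U_0=0$.

\medskip\noindent\emph{Step 3: Identification.}
Let $h=1/(1+|K|)$. Both $h$ and $hK$ are bounded and predictable, and
$h\bullet X=(hK)\bullet Y$ by associativity. Apply Step~1 to $h$ with the pair
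$(X,U)$, and to $hK$ with the pair $(Y,Z)$. By
Lemma~\ref{Lem MATCH}~(\ref{M comp}),
\begin{align}
   h^*\bullet U=(h\bullet X)\circ S=\bigl((hK)\bullet Y\bigr)\circ S
   =(h^*K^*)\bullet Z. \label{KEY}
\end{align}
Call this process $V$. The process $1/h^*$ is $\cH$-predictable. Associativity
applied to $V=h^*\bullet U$ shows that $1/h^*\in L(V,\mathcal{H}_s)$ and
$(1/h^*)\bullet V=U$. Applied to $V=(h^*K^*)\bullet Z$, it then shows that
$K^*\in L(Z,\mathcal{H}_s)$ and $K^*\bullet Z=(1/h^*)\bullet V=U$. Therefore
$K\bullet Y=X\bowtie U=K^*\bullet Z$, and evaluation at $(t,T_t)\in\Gamma$ gives
\eqref{COV}.
\end{proof}

\begin{Rems}\label{Rems COV}\mbox{}
\begin{enumerate}[(a)]
   \item The decomposition of a semimartingale enters only in
   Lemma~\ref{Lem SEMI}, which is needed even to state the theorem. The
   identification of the two integrals involves no Stieltjes substitution,
   bracket or moment estimate, and it does not distinguish between jumps, flat
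   stretches and points of increase of $T$.
   \item The matching of the two integrals includes the fact that they are in
   synchronization with $S$ and $T$, respectively. This is why no counterpart of
   \cite[Lemma~2.6]{Kobayashi} is required.
   \item Steps 1--3 use $\cF$ only through two facts: $Y$ is a
   $\cG$-semimartingale, and $S$ is a finite $\cG$-time-change. Since
   \eqref{GRAPH} is symmetric in $S$ and $T$, they apply equally with
   $(\mathcal{F},T,Z)$ in the place of $(\mathcal{G},S,Y)$. The result is Jacod's
   formula \eqref{FIRST}, with its integrability assertion, for time-changes
   tending to $\infty$.
\end{enumerate}
\end{Rems}

As in \cite{Kobayashi}, the right side of \eqref{COV} has been understood in the
filtration $\cH$. Under the convention $T_0=0$ adopted there, the original
filtration serves as well. The only extra ingredient is Stricker's theorem: a
semimartingale remains a semimartingale in any smaller filtration to which it is
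adapted \cite[II.~Thm.~4]{Protter}.

\begin{Cor}\label{Cor F}
In Theorem~\ref{Thm COV}, suppose that $T_0=0$. Then
$K^*\in L(Z,\mathcal{F}_t)$, and the integrals $K^*\bullet Z$ computed in $\cF$
and in $\cH$ coincide.
\end{Cor}

\begin{proof}
Here $\mathcal{G}_0=\mathcal{F}_0$, and for every $\cG$-stopping time $\sigma$,
\begin{align*}
   \{T_\sigma<s\}=\bigcup_{q\in\bbQ_+}\{\sigma<q\}\cap\{T_q<s\}\in\mathcal{F}_s,
\end{align*}
because $\{\sigma<q\}\in\mathcal{F}_{T_q}$. So Step~1 holds with $\cF$ in the
place of $\cH$. In Step~2, Lemma~\ref{Lem MATCH}~(\ref{M lim}) now exhibits $U$
as the ucp limit of the $\cF$-adapted processes $(K^n)^*\bullet Z$, so $U$ is
$\cF$-adapted. Also $\mathcal{F}_s\subset\mathcal{H}_s$, since
$B\cap\{S_s<t\}=B\cap\{s<T_{t-}\}\in\mathcal{G}_t$ for $B\in\mathcal{F}_s$. By
Stricker's theorem, $U$ is an $\cF$-semimartingale. Step~3 therefore runs in
$\cF$ and yields $K^*\bullet Z=U$ once more.
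\end{proof}

The final example shows why matching is carried through the proof, rather than
the identity \eqref{COV} alone. That identity can hold for all bounded
integrands while the integrability assertion fails.

\begin{Ex}\label{Ex SYNCH}
Let $a_n=1-2^{-n}$ for $n\ge0$. Define $T_t=a_n$ on $[a_n,a_{n+1})$, and $T_t=t$
for $t\ge1$. On $[a_n,a_{n+1}]$, let $Z$ rise linearly from $0$ to $2^{-n}$ at
the midpoint and fall linearly back to $0$. Let $Z=0$ on $[1,\infty)$. Then $Z$
is continuous and of finite variation, but it is not in synchronization with
$T$. Since $Z\circ T=0$, every predictable $K$ is integrable with respect to
$Z\circ T$. Moreover, $K^*=K_{a_{n+1}}$ on $(a_n,a_{n+1}]$, so both sides of
\eqref{COV} vanish whenever $K$ is bounded.

Now take $K=\sum_n 2^n\,\bI_{\{a_{n+1}\}}$. If $K^*$ were $Z$-integrable, then
$K^*\bullet Z$ would equal $0$ at every $a_n$ and $1$ at every midpoint, and
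hence would have no left limit at time $1$. Thus $K^*$ is not $Z$-integrable.
\qed
\end{Ex}

\begin{thebibliography}{99}

\bibitem{DHKV}
G.~Di Nunno, H.~Haferkorn, A.~Khedher and M.~Vanmaele.
Utility maximisation and change of variable formulas for time-changed dynamics.
arXiv:2407.02915, 2024.

\bibitem{EK-M}
N.~El Karoui and P.-A.~Meyer.
Les changements de temps en th\'eorie g\'en\'erale des processus.
In \emph{S\'eminaire de Probabilit\'es XI}, Lecture Notes in Math.\ 581.
Springer, 1977.

\bibitem{Jacod}
J.~Jacod.
\emph{Calcul Stochastique et Probl\`emes de Martingales}.
Lecture Notes in Math.\ 714. Springer, 1979.
(Statements and numbering as quoted in \cite{Kobayashi}.)

\bibitem{J-S}
J.~Jacod and A.~N.~Shiryaev.
\emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.

\bibitem{Kallenberg}
O.~Kallenberg.
\emph{Foundations of Modern Probability}, 2nd ed. Springer, 2002.

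\bibitem{Kazamaki}
N.~Kazamaki.
Changes of time, stochastic integrals, and weak martingales.
\emph{Z.\ Wahrscheinlichkeitstheorie verw.\ Gebiete} 22 (1972), 25--32.

\bibitem{Kobayashi}
K.~Kobayashi.
Stochastic calculus for a time-changed semimartingale and the associated
stochastic differential equations.
\emph{J.\ Theoret.\ Probab.} 24 (2011), 789--820. arXiv:0906.5385.

\bibitem{Lowther}
G.~Lowther.
Time-changed Brownian motion. \emph{Almost Sure}, 2010.
\url{https://almostsuremath.com/2010/04/20/time-changed-brownian-motion/}

\bibitem{Protter}
P.~E.~Protter.
\emph{Stochastic Integration and Differential Equations}, 2nd ed.
Springer, 2004.

\bibitem{R-Y}
D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.

\bibitem{Schwartz}
L.~Schwartz.
Les semi-martingales formelles.
In \emph{S\'eminaire de Probabilit\'es XV}, Lecture Notes in Math.\ 850.
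Springer, 1981.

\bibitem{Skorokhod}
A.~V.~Skorokhod.
Limit theorems for stochastic processes.
\emph{Theory Probab.\ Appl.} 1 (1956), 261--290.

\end{thebibliography}

\end{document}
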